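\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{A short proof of the convergence of the cut-tree\\ of large star-shaped trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When the edges of a finite tree are removed in random order, the successive splittings are recorded by a binary tree, the cut-tree. Berzunza proved that for star-shaped trees of size $n$ and typical height $o(\sqrt n)$, under a condition on the mean inverse distance, the rescaled cut-tree converges in the Gromov-Prokhorov sense to an interval with an explicit probability measure. We give a short elementary proof. Its main step is the expansion of a square, which shows at once that the root component obeys a law of large numbers and that the cut-tree collapses onto one branch. No percolation theorem and no stochastic calculus is used. The proof also shows that the assumption $o(\sqrt n)$ can be dropped.
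\end{abstract}

\section{Introduction and main result}

\subsection{General introduction}

Let $T_n$ be a tree, deterministic or random, with vertex set $[n]=\{1,\dots,n\}$ and root $1$. Remove its edges one at a time, all orders being equally likely given $T_n$. Call a \emph{block} the vertex set of any connected component seen during this process. Each removal splits one block in two, and we declare the two parts to be its children. The blocks then form a binary tree with root $[n]$ and leaves $\{1\},\dots,\{n\}$. This is the \emph{cut-tree} $\Cut(T_n)$. The height of the leaf $\{x\}$ is the number of cuts that fall in the component of $x$, that is, the number of cuts needed to isolate $x$.

The isolation of the root was first studied by Meir and Moon \cite{MM}. Janson \cite{J} expressed it in terms of records and obtained its limit law for conditioned Galton-Watson trees; see \cite{BCH} for a later use of his method, including for trees of logarithmic height. Scaling limits of the whole cut-tree, or of close variants, were found by Bertoin \cite{Bfires} for Cayley trees, by Bertoin and Miermont \cite{BM} and Dieuleveut \cite{D} for Galton-Watson trees, and by Broutin and Wang \cite{BW} for $p$-trees. These limits are random. For random recursive trees, in contrast, Bertoin \cite{Brec} showed that the limit is the unit interval.

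Berzunza \cite{Ber} then gave a general criterion for convergence to an interval. It concerns star-shaped trees, in which the paths from the root to two typical vertices separate early. The purpose of this note is to give a simpler proof of his theorem. We describe the topology first, and state the result in Section \ref{main}.

\subsection{The Gromov-Prokhorov topology}\label{top}

Let $\mathcal T=(\mathcal T,d,\rho,\nu)$ be a complete separable metric space with a distinguished point $\rho$ and a Borel probability measure $\nu$. Put $\xi_0=\rho$ and sample $\xi_1,\xi_2,\dots$ independently from $\nu$. We call $(d(\xi_i,\xi_j))_{0\le i,j\le m}$ the \emph{distance matrix} of order $m$. The pointed Gromov-Prokhorov topology is generated by the maps
\[
\Phi(\mathcal T)=\E\big[f\big((d(\xi_i,\xi_j))_{0\le i,j\le m}\big)\big],\qquad m\ge1,\quad f\text{ bounded and continuous};
\]
see \cite{GPW} and \cite[Section 1.4]{BM}.

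To prove that random spaces $\mathcal T_n$ converge to a deterministic space $\mathcal T$, it suffices to prove that their distance matrices converge in law, where the law includes the randomness of $\mathcal T_n$. Indeed, samples of size $m$ and $2m$ then give $\E[\Phi(\mathcal T_n)]\to\Phi(\mathcal T)$ and $\E[\Phi(\mathcal T_n)^2]\to\Phi(\mathcal T)^2$, so that $\Phi(\mathcal T_n)\to\Phi(\mathcal T)$ in probability for each $\Phi$.

As in \cite{Ber}, we write $0$ for the root of $\Cut(T_n)$, $x$ for the leaf $\{x\}$, and $\delta_n$ for the graph distance in $\Cut(T_n)$. For $c>0$, the space $c\,\Cut(T_n)$ is the set $\{0,1,\dots,n\}$ with distance $c\,\delta_n$, distinguished point $0$, and the uniform measure on $[n]$.

\subsection{Main result}\label{main}

Let $d_n$ be the graph distance in $T_n$. Throughout, $u,v,u_1,u_2,\dots$ are independent uniform elements of $[n]$, independent of the tree and of its destruction. Fix a sequence $\ell(n)\to\infty$ and i.i.d.\ random variables $\zeta_1,\zeta_2$ with values in $(0,\infty)$. The hypotheses of \cite{Ber} are $\ell(n)=o(\sqrt n)$,
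\begin{equation}\label{H}
\frac1{\ell(n)}\big(d_n(1,u),d_n(u,v)\big)\Rightarrow(\zeta_1,\zeta_1+\zeta_2),\tag{$H$}
\end{equation}
and
\begin{equation}\label{Hp}
\lim_{n\to\infty}\E\left[\frac{\ell(n)}{d_n(u,v)}\ind{u\ne v}\right]=\E\left[\frac1{\zeta_1+\zeta_2}\right]<\infty.\tag{$H'$}
\end{equation}
We use only the following part of them:
\begin{equation}\label{A}
\frac{d_n(1,u)}{\ell(n)}\Rightarrow\zeta_1
\quad\text{and}\quad
\limsup_{n\to\infty}\E\left[\frac{\ell(n)}{d_n(u,v)}\ind{u\ne v}\right]\le\E\left[\frac1{\zeta_1+\zeta_2}\right]<\infty.\tag{$A$}
\end{equation}

To describe the limit, set
\[
\lambda(t)=\E[e^{-t\zeta_1}],\qquad \Lambda(t)=\int_0^t\lambda(s)\dd s,\qquad a=\Lambda(\infty)=\E[1/\zeta_1]\in(0,\infty].
\]
The function $\lambda$ decreases continuously from $1$ to $0$, and $\Lambda$ is an increasing bijection from $[0,\infty)$ onto $[0,a)$. Let $\mu=-\mathrm d(\lambda\circ\Lambda^{-1})$. This is the probability measure on $(0,a)$ whose tail $F(y)=\mu((y,\infty))$ satisfies
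\[
F(\Lambda(t))=\lambda(t),\qquad t\ge0.
\]
Let $I_\mu$ be the interval $[0,a]$, or $[0,\infty)$ if $a=\infty$, with the Euclidean distance, distinguished point $0$ and measure $\mu$.

\begin{theorem}\label{thm}
Assume \eqref{A}. Then, whether $a$ is finite or not,
\[
\frac{\ell(n)}n\,\Cut(T_n)\Rightarrow I_\mu\qquad\text{as } n\to\infty
\]
in the pointed Gromov-Prokhorov topology. In particular, this holds under \eqref{H} and \eqref{Hp}.
\end{theorem}

The main theorem of \cite{Ber} is the case where \eqref{H} and \eqref{Hp} hold and $\ell(n)=o(\sqrt n)$. It was suggested there that the order $\sqrt n$ is critical, and that higher trees should have random limits. Section \ref{exa} shows that this is not so in general.

The proof in \cite{Ber} takes place in continuous time. It imports Bertoin's theorem on giant percolation clusters \cite{Bperc}, upgrades it to uniform convergence, deduces a uniform limit for the number of cuts in the root component by a martingale argument, and composes this limit with that of the disconnection times. A second martingale, started at a random time, and a uniform integrability argument then control the cuts made after disconnection.

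Here the percolation theorem and the analysis after disconnection are both replaced by one identity, \eqref{square} below. The reason is that \eqref{Hp} is the case of equality in two inequalities. Write $p_n(t)$ for the proportion of vertices still attached to the root at rescaled time $t$. Then
\[
\E\left[\frac{\ell(n)}{d_n(u,v)}\ind{u\ne v}\right]\ \ge\ \int_0^\infty\E[p_n(t)^2]\dd t\ \ge\ \int_0^\infty\E[p_n(t)]^2\dd t.
\]
The first gap counts the cuts after disconnection, and the second is the integrated variance of $p_n$. Our assumption forces the two outer terms to have the same limit, so both gaps vanish. After that we need only a variance bound at a fixed time, monotonicity, and the triangle inequality.

Several ingredients are borrowed, although we prove all that we use. Splitting the height of a leaf at its disconnection from the root is the starting point of \cite{Ber}. Formula \eqref{rec} is Janson's formula for the mean number of records \cite{J}. Computing the mean size of the root component from the depth of a random vertex is as in \cite{Bperc}. The bound \eqref{lln} is a discrete form of an estimate of Bertoin and Miermont \cite[Lemma 1]{BM}, a version of which is also used in \cite{Ber}.

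Section \ref{cut} contains the estimates on the destruction process, and Section \ref{proof} deduces Theorem \ref{thm}. Sections \ref{exa} and \ref{app}, which are not needed for the proof, give examples of large height and an application to the isolation of several vertices.

\section{Cutting down with replacement}\label{cut}

In this section and the next we assume \eqref{A} and write $\eps=\ell(n)/n$. We first identify the expectation in \eqref{A} as the rescaled mean height of a leaf.

\begin{lemma}\label{mean}
We have
\[
\eps\,\E[\delta_n(0,u)]=\E\left[\frac{\ell(n)}{d_n(u,v)}\ind{u\ne v}\right].
\]
Moreover, $\eps\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $x\in[n]$. Each edge of $T_n$ is the last edge of the path from $x$ to exactly one vertex $y\ne x$. It lies in the component of $x$ at the time of its removal if and only if it is the first of the $d_n(x,y)$ edges of this path to be removed. Hence
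\begin{equation}\label{rec}
\E[\delta_n(0,x)\mid T_n]=\sum_{y\ne x}\frac1{d_n(x,y)},
\end{equation}
and averaging gives the first claim. Keeping only the ancestors $y$ of $x$, we see that the sum is at least $\ln(1+d_n(1,x))$. Since $d_n(1,u)\to\infty$ in probability, $\E[\delta_n(0,u)]\to\infty$. But $\eps\,\E[\delta_n(0,u)]$ is bounded by \eqref{A}, so $\eps\to0$.
\end{proof}

We now generate the order of the cuts by sampling with replacement. Let $w_1,w_2,\dots$ be i.i.d.\ uniform in $[n]$, independent of $T_n$ and of $u,v,u_1,u_2,\dots$. At step $k$, remove the edge between $w_k$ and its parent; do nothing if $w_k=1$ or if that edge is already gone. Almost surely every edge is removed, and by symmetry the order is uniform. Put $\mathcal F_k=\sigma(T_n,w_1,\dots,w_k)$.

Let $C_k$ be the set of vertices other than $1$ that are still connected to $1$ after $k$ steps. Step $k+1$ cuts the root component exactly when $w_{k+1}\in C_k$. Define
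\[
R_k=\sum_{j=0}^{k-1}\ind{w_{j+1}\in C_j},\qquad
Y(x)=\sum_{j=0}^\infty\ind{w_{j+1}\in C_j,\ x\in C_j},\qquad
N(x)=\delta_n(0,x)-Y(x).
\]
Thus $R_k$ counts the cuts of the root component in the first $k$ steps. For $x\ne1$, $Y(x)$ counts the cuts of the root component up to and including the one that detaches $x$, while $Y(1)=0$. The cuts counted by $Y(x)$ fall in the component of $x$, so $N(x)\ge0$. Also,
\begin{equation}\label{dual}
Y(x)>R_k\iff x\in C_k,
\end{equation}
since both sides say that $x$ is detached from the root at some step after the $k$th. For $t\ge0$, set
\[
p_n(t)=\frac1n\,|C_{\lfloor t/\eps\rfloor}|,\qquad r_n(t)=\eps R_{\lfloor t/\eps\rfloor}.
\]
The next statement is the main step.

\begin{proposition}\label{key}
As $n\to\infty$,
\[
\eps\,\E[N(u)]+\E\int_0^\infty\big(p_n(t)-\lambda(t)\big)^2\dd t\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Given $\mathcal F_j$, the vertices $w_{j+1}$ and $u$ are independent and uniform. Therefore
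\[
\eps\,\E[Y(u)]=\eps\sum_{j=0}^\infty\E\big[(|C_j|/n)^2\big]=\E\int_0^\infty p_n(t)^2\dd t,
\]
which is finite because $Y(u)\le n$. By Fubini's theorem, $\int_0^\infty\lambda(t)^2\dd t=\E[1/(\zeta_1+\zeta_2)]$, which is also finite. Expanding the square gives
\begin{equation}\label{square}
\eps\,\E[N(u)]+\E\int_0^\infty(p_n-\lambda)^2\dd t
=\eps\,\E[\delta_n(0,u)]-2\int_0^\infty\lambda\,\E[p_n]\dd t+\int_0^\infty\lambda^2\dd t.
\end{equation}
By Lemma \ref{mean} and \eqref{A}, the first term on the right has upper limit at most $\int_0^\infty\lambda^2\dd t$.

For the second term, a vertex $x\ne1$ belongs to $C_k$ if and only if $w_1,\dots,w_k$ avoid the $d_n(1,x)$ non-root vertices of the path from $1$ to $x$. With $D_n=d_n(1,u)/\ell(n)$, we get
\[
\E[p_n(t)]=\E\big[(1-\eps D_n)^{\lfloor t/\eps\rfloor}\big]-\frac1n\longrightarrow\lambda(t),
\]
because $\eps\to0$, $D_n\Rightarrow\zeta_1$ and $0\le\eps D_n\le1$. Fatou's lemma now yields
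\[
\liminf_{n\to\infty}\int_0^\infty\lambda\,\E[p_n]\dd t\ge\int_0^\infty\lambda^2\dd t.
\]
So the right side of \eqref{square} has upper limit at most $0$, while the left side is nonnegative.
\end{proof}

We can now read off the limit law of $Y$ from \eqref{dual}.

\begin{corollary}\label{law}
For every $m\ge1$, the law of $(\eps Y(u_1),\dots,\eps Y(u_m))$ converges weakly to $\mu^{\otimes m}$.
\end{corollary}

\begin{proof}
The variable $\ind{w_{j+1}\in C_j}-|C_j|/n$ is bounded by $1$ in absolute value, $\mathcal F_{j+1}$-measurable, and centered given $\mathcal F_j$. These variables are thus orthogonal, and the sum of the first $k$ has second moment at most $k$. Taking $k=\lfloor t/\eps\rfloor$ gives
\begin{equation}\label{lln}
\E\left|r_n(t)-\int_0^tp_n(s)\dd s\right|\le\sqrt{\eps t}+\eps.
\end{equation}
By Proposition \ref{key} and the Cauchy-Schwarz inequality, $\int_0^tp_n(s)\dd s\to\Lambda(t)$ in probability for each $t$. Hence also $r_n(t)\to\Lambda(t)$ in probability.

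Let $F_n(y)=n^{-1}\#\{x\in[n]:\eps Y(x)>y\}$. Then \eqref{dual} gives $F_n(r_n(t))=p_n(t)$, the discrete form of $F(\Lambda(t))=\lambda(t)$. Fix $0<2h<t$. With probability tending to $1$, we have $r_n(t-h)\le\Lambda(t)\le r_n(t+h)$. On this event, as $F_n$ and $p_n$ are nonincreasing,
\[
\frac1h\int_{t+h}^{t+2h}p_n(s)\dd s\le p_n(t+h)\le F_n(\Lambda(t))\le p_n(t-h)\le\frac1h\int_{t-2h}^{t-h}p_n(s)\dd s.
\]
The outer terms converge in probability to the corresponding averages of $\lambda$, which tend to $\lambda(t)$ as $h\to0$. So $F_n(y)\to F(y)$ in probability for $0<y<a$. This extends to all real $y$ by monotonicity, since $F(0+)=1$ and $F(a-)=0$. Finally, by bounded convergence,
\[
\P\big(\eps Y(u_1)>y_1,\dots,\eps Y(u_m)>y_m\big)=\E\prod_{i=1}^mF_n(y_i)\longrightarrow\prod_{i=1}^mF(y_i).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

It remains to observe that each leaf $x$ is close to the point at height $Y(x)$ on one fixed branch of the cut-tree.

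\begin{proof}[Proof of Theorem \ref{thm}]
Let $[n]=B_0\supset B_1\supset\dots\supset\{1\}$ be the blocks that contain $1$. They form a path in $\Cut(T_n)$, so $\delta_n(B_i,B_j)=|i-j|$. Put $Y(0)=N(0)=0$. We claim that
\[
\delta_n(x,B_{Y(x)})\le N(x)+2,\qquad x\in\{0,1,\dots,n\}.
\]
For $x\in\{0,1\}$ we have $Y(x)=0$, and the distance equals $N(x)$. Any other leaf $x$ descends from $B_{Y(x)-1}$, which is at distance $N(x)+1$ from $x$ and is adjacent to $B_{Y(x)}$. This proves the claim. By the triangle inequality,
\[
\Big|\delta_n(x,y)-|Y(x)-Y(y)|\Big|\le N(x)+N(y)+4,\qquad x,y\in\{0,1,\dots,n\}.
\]
Multiply by $\eps$ and take $x,y$ among $u_0=0,u_1,\dots,u_m$. The right side tends to $0$ in probability, by Lemma \ref{mean} and Proposition \ref{key}. Corollary \ref{law} therefore gives
\[
\big(\eps\,\delta_n(u_i,u_j)\big)_{0\le i,j\le m}\Rightarrow\big(|\xi_i-\xi_j|\big)_{0\le i,j\le m},
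\]
where $\xi_0=0$ and $\xi_1,\dots,\xi_m$ are i.i.d.\ with law $\mu$. The limit is the distance matrix of $I_\mu$, and the theorem follows as explained in Section \ref{top}.
\end{proof}

\section{Examples}\label{exa}

Binary search trees, recursive trees, scale-free trees and mergers of regular trees are discussed in \cite[Section 4]{Ber}. They all have logarithmic height. We add a family whose height may be almost linear.

\paragraph*{Stars with long legs.} Let $\ell=\ell(n)\to\infty$ be integers with $\ell\ln\ell=o(n)$. Form $T_n$ by attaching $K=\lceil(n-1)/\ell\rceil$ paths to the root, each with $\ell$ edges, except for one that may be shorter. Note that $K\ell\sim n$. With probability tending to $1$, the vertices $u$ and $v$ lie on different legs. Hence \eqref{H} holds with $\zeta_1$ uniform on $(0,1)$. Separating the pairs that lie on a common leg, root included, from the others, we find
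\begin{align*}
\E\left[\frac{\ell}{d_n(u,v)}\ind{u\ne v}\right]
&\le\frac{\ell}{n^2}\bigg(2K(\ell+1)(1+\ln\ell)+K^2\sum_{i,j=1}^{\ell}\frac1{i+j}\bigg)\\
&\le O\Big(\frac{\ell\ln\ell}n\Big)+\Big(\frac{K\ell}n\Big)^2\int_0^1\!\!\int_0^1\frac{\mathrm ds\dd t}{s+t}.
\end{align*}
The double integral is $\E[1/(\zeta_1+\zeta_2)]=2\ln2$, so \eqref{A} holds. Theorem \ref{thm} applies with $\lambda(t)=(1-e^{-t})/t$ and $a=\infty$. In particular, the heights $\ell(n)=\lfloor n^\beta\rfloor$ give the same deterministic limit for all $0<\beta<1$, and no transition occurs at $\beta=1/2$.

\section{Applications}\label{app}

Let $Z_{n,m}$ be the number of cuts needed to isolate $u_1,\dots,u_m$, that is, the number of non-singleton blocks containing at least one of them. Its limit law was obtained for recursive trees in \cite{KP,BB}, and under \eqref{H}, \eqref{Hp} and $\ell(n)=o(\sqrt n)$ in \cite[Section 5]{Ber}. The last restriction can be removed here too.

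\begin{corollary}
Assume \eqref{A}, and let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$. Then, for finite-dimensional distributions,
\[
\Big(\frac{\ell(n)}nZ_{n,m}:m\ge1\Big)\Rightarrow\big(\max(\xi_1,\dots,\xi_m):m\ge1\big).
\]
\end{corollary}

\begin{proof}
The non-singleton blocks containing $x$ are the $B_j$ with $j<Y(x)$, together with $N(x)$ others. Hence
\[
0\le Z_{n,m}-\max_{1\le i\le m}Y(u_i)\le N(u_1)+\dots+N(u_m),
\]
and we conclude by Proposition \ref{key} and Corollary \ref{law}.
\end{proof}

\end{document}
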